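\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\catzero}{{\mbox{\sc cat($0$)}}}
\newcommand{\catone}{{\mbox{\sc cat($1$)}}}
\newcommand{\catk}{{\mbox{\sc cat($K$)}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[TEAM PURSUIT]{ENTROPY AND TEAM PURSUIT ON DOMAINS OF CURVATURE BOUNDED ABOVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of pursuers needed to come arbitrarily close to an
equally fast evader on a compact \catone\ domain. If the domain is covered
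by $N$ balls of a radius depending only on $\varepsilon$, then
$O(N^{2/3+\varepsilon})$ pursuers suffice, whatever the dimension, the
topology, the starting positions and the capture radius. For domains of
diameter $N^{o(1)}$ the exponent drops to $1/2+\varepsilon$, and $1/2$
cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims:
\begin{enumerate}
\item We show that an upper curvature bound reduces the {\em capture
    problem}, with arbitrarily small capture radius, to the problem of
    predicting the evader's position at one fixed scale.
\item We treat the prediction problem by an entropy argument. The result is
    a bound on the size of a winning {\em team} of pursuers that holds on
    every compact \catone\ domain and is smaller, by a power, than the size
    of the domain.
\end{enumerate}

Write $c(X)$ for the least number of pursuers who can come arbitrarily close
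to an evader on $X$ (Definition \ref{def:game}). Our main result is the
following.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $r>0$ and $C$ such that, if a compact
geodesic \catone\ space $X$ is covered by $N$ balls of radius $r$, then
\[
c(X)\le C N^{\varepsilon}\min\Bigl\{N^{2/3},\ \sqrt{N(1+\diam X)}\Bigr\}.
\]
\end{theorem}

There are \catone\ spaces of diameter $O(\log N)$ with
$c(X)\ge N^{1/2-o(1)}$ (Example \ref{ex:random}). So the theorem determines
the worst-case exponent for domains of small diameter. For arbitrary diameter
it falls short of this: we have not decided whether $2/3$ can be replaced by
$1/2$. The facts about comparison geometry and entropy that we need are
collected in an appendix.

\subsection{Motivation}

Alexander, Bishop and Ghrist \cite{ABG} asked how the geometry and topology
of the playing field govern pursuit, with nonconvex Euclidean domains and
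configuration spaces in mind. On a compact \catzero\ domain, a single pursuer
who heads straight for the evader comes arbitrarily close. On a compact
\catone\ domain this can fail, but they showed that an escape from a nearby
pursuer forces the pursuit curve to accumulate on an infinite local geodesic.
Bramson, Burdzy and Kendall \cite{BBK} went on to find a wider class of
domains on which one pursuer succeeds. When one is not enough, we want to
know how many are.

Mohar \cite{Mo} introduced this number as an invariant of compact geodesic
spaces, bounded it for surfaces in terms of the genus, and conjectured that
it is always finite. Georgakopoulos \cite{Ge} disproved the conjecture.
Ir\v{s}i\v{c}, Mohar and Wesolek \cite{IMW} showed that two pursuers suffice
on compact hyperbolic manifolds, and asked for other properties that
guarantee finiteness. No constant bound can hold for \catone\ spaces. Their
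geodesics may branch, and after rescaling they include all finite graphs.

For graphs with $n$ vertices, Meyniel's conjecture predicts that
$O(\sqrt n)$ pursuers suffice. Erde \cite{Er} recently proved the bound
$O(n^{3/4}\log n)$, and reports that Geneson independently obtained
essentially the same one. This is the work closest to ours, and we take three
ideas from it. A pursuer walks backward along a forecast of the evader's
path; relative entropy measures the errors of the forecast; and many such
pursuers together account for all paths.

Erde's theorem does not transfer to $X$ by discretization. A graph that
models the game must become finer as the capture radius shrinks, and its size
is not controlled by $N$. If instead we work on a fixed net, then the pursuer
loses speed by moving between net points, and sharing a net point with the
evader is not a capture. He has to arrive early, so that he has time to set a
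trap. Section \ref{sec_guard} builds the trap from the \catone\ inequality,
and Section \ref{sec_intercept} shows that a slightly slower pursuer can
arrive early at almost no cost. The exponent $2/3$ comes from one further
change: the pursuer does not choose a meeting time, but forecasts the
evader's position at a memoryless random time.

\section{Guards and followers}
\label{sec_guard}

Throughout, $X$ is a compact geodesic \catone\ space, balls are closed, and
logarithms are natural.

\subsection{Definitions}

\begin{definition}\label{def:game}
An {\em evader} is a $1$-Lipschitz curve $E:[0,\infty)\to X$. A
{\em strategy} for a pursuer with a given starting point assigns to each $E$
a $1$-Lipschitz curve $P$ from that point, so that $P|_{[0,t]}$ depends only
on $E|_{[0,t]}$. Given a {\em capture radius} $\rho_0>0$, the evader
{\em escapes} if $d(P(t),E(t))>\rho_0$ for every pursuer $P$ and every $t$.
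We let $c(X)$ be the least number of pursuers who, for all starting points
and all $\rho_0>0$, have strategies under which no evader escapes.
\end{definition}

Discrete-time games are discussed in Section \ref{sec_examples}. From now on
we fix $\rho_0\le1$.

\subsection{Guarding a ball}

The first lemma gives a short retraction onto a small ball that is constant
outside the doubled ball. For much more general short retractions of \catone\
spaces, see \cite{LP}.

\begin{lemma}\label{lem:guard}
For $y\in X$ and $0<\rho\le\frac12$, there is a $1$-Lipschitz map
$\varphi:X\to B(y,\rho)$ that fixes $B(y,\rho)$ pointwise and satisfies
$\varphi(x)=y$ whenever $d(x,y)\ge2\rho$.
\end{lemma}

\begin{proof}
Put $f(R)=\max\{0,\min\{R,2\rho-R\}\}$, and let $\varphi(x)$ be the point at
distance $f(d(x,y))$ from $y$ on a geodesic from $y$ to $x$. On the unit
sphere this map is $1$-Lipschitz, because $|f'|\le1$ and
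$\sin f(R)\le\sin R$. If $x,x'\in B(y,2\rho)$, then $\triangle yxx'$ has
perimeter at most $4$, and comparison with its model triangle gives
$d(\varphi(x),\varphi(x'))\le d(x,x')$. If only $x$ lies in $B(y,2\rho)$,
replace $x'$ by a point at distance $2\rho$ from $y$ on a geodesic from $x$
to $x'$. If neither does, both map to $y$.
\end{proof}

A pursuer {\em guards} $B(y,\rho)$ as follows. He waits at $y$ until the
first moment at which $d(E(t),y)\ge2\rho$. From then on he is {\em active},
and his position is $\varphi(E(t))$. An evader who enters $B(y,\rho)$ while
the guard is active meets him exactly.

\subsection{Straightening the evader}

A guard cannot become active while the evader hovers nearby. Two followers
prevent this. The lemma is a variant of the limit argument in
\cite[\S5]{ABG}, with no condition on initial distances.

\begin{lemma}\label{lem:straight}
Two pursuers have strategies under which every escaping evader is
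{\em eventually straight}: for every $\delta>0$ and all sufficiently large
$t$,
\begin{equation}\label{eq:straight}
d(E(t),E(t+u))\ge u-\delta\qquad(0\le u\le3).
\end{equation}
\end{lemma}

\begin{proof}
Let $t_k=t_0+k\rho_0$, where $t_0=0$ for one pursuer and $t_0=\rho_0/2$ for
the other. Each runs at unit speed along geodesics to $E(t_0),E(t_1),\dots$
in turn, waiting if the next vertex is not yet known. He reaches $E(t_k)$ at
some time $\tau_k\ge t_k$. If $\tau_k\le t_{k+1}$, he is within $\rho_0$ of
the evader. So against an escaping evader he never waits after $\tau_0$, and
\[
\sum_k\bigl(\rho_0-d(E(t_k),E(t_{k+1}))\bigr)\le\tau_0 .
\]
Every interval of length $\rho_0/2$ lies in an interval $[t_k,t_{k+1}]$ of
one of the two pursuers. Hence $d(E(t),E(t+\rho_0/2))\to\rho_0/2$ as
$t\to\infty$. Thus any uniform limit of segments $E|_{[t,t+3]}$ with
$t\to\infty$ is a unit-speed local geodesic. Since $3<\pi$, it is a geodesic.
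Now (\ref{eq:straight}) follows from the Arzel\`a--Ascoli theorem.
\end{proof}

Every permanent guard eventually becomes active against an eventually
straight evader. So finiteness is already settled:

\begin{cor}
If $X$ is covered by $N$ balls of radius $\frac12$, then $c(X)\le N+2$.
\end{cor}

\section{Team pursuit on \catone\ domains}
\label{sec_team}

Fix $0<\varepsilon\le\frac1{10}$. We will prove Theorem \ref{thm:main} with
$9\varepsilon$ in place of $\varepsilon$. The letters $C$ and $\kappa$ denote
positive constants that depend only on $\varepsilon$ and may change from line
to line. Set
\[
p=\lceil1/\varepsilon\rceil,\qquad S=10^pp,\qquad \sigma=\tfrac1{100},\qquad
\delta=\sigma/S,\qquad r=\delta/(2p).
\]
Let $Z$ be the set of centers of $N$ balls of radius $r$ that cover $X$. We
sample the evader at the points $E_i=E(i\delta)$, and let $z_i$ be a point of
$Z$ nearest to $E_i$, chosen by a fixed rule. Then
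\begin{equation}\label{eq:lip}
d(z_i,z_j)\le|i-j|\delta+2r .
\end{equation}
Put
\[
L=\min\bigl\{\lceil N^{1/3}\rceil,\ \lceil1+\diam X\rceil\bigr\}.
\]
It suffices to show that $c(X)\le C\sqrt{NL}\,N^{9\varepsilon}$.

We first divide the net by the standard ball-growing argument \cite{Aw}.

\begin{lemma}\label{lem:cells}
The set $Z$ can be partitioned into a {\em wall} of at most
$2\sqrt{NL}\log N$ points and {\em cells} of diameter at most $L$, so that
points of different cells are more than $\delta+2r$ apart.
\end{lemma}

\begin{proof}
If $L\ge\diam X$, take a single cell. Otherwise $L=\lceil N^{1/3}\rceil$.
Join two points of $Z$ by an edge if their distance is at most $\delta+2r$.
Pick a vertex, and let $V_j$ be the ball of radius $j$ about it in this
graph. For some $0\le j<L$ we have $|V_{j+1}|\le N^{1/L}|V_j|$. Make $V_j$ a
cell, add $V_{j+1}\setminus V_j$ to the wall, delete $V_{j+1}$, and repeat in
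the remaining graph. No edge joins different cells, and each cell has
diameter at most $2L(\delta+2r)\le L$. Since $(\log N)/L\le3/e$ and
$L^3\ge N$, the size of the wall is at most
\[
(N^{1/L}-1)N\le 2N(\log N)/L\le2\sqrt{NL}\log N.\qedhere
\]
\end{proof}

The {\em neighborhood} of a cell is the set of points within distance $1$ of
it. We need three more parameters:
\[
m=(L+2)/\delta,\qquad\theta=\varepsilon/m,\qquad W=S+\lceil\theta^{-2}\rceil.
\]
The number $m$ is an integer, and a pursuer can pass between any two points
of a cell's neighborhood in time $m\delta$. Also $L\le\theta^{-1}\le CL$ and
$W\le CL^2$.

\begin{definition}\label{def:adm}
In a sequence $(z_i)$, call $(i,j)$ a {\em close pair} if $0<j-i\le W$ and
$d(z_i,z_j)\le2\sigma$. A finite or infinite sequence of points of one cell
is {\em admissible} if it satisfies (\ref{eq:lip}) and, for every set $I$ of
at most $W$ consecutive indices, there are at most $2W/\delta$ close pairs
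with $i\in I$.
\end{definition}

The next two statements are proved in Sections \ref{sec_return} and
\ref{sec_intercept}. In both, the evader is eventually straight, the points
$z_i$ lie in a known cell from some index on, and the pursuers begin after
that time in the neighborhood of the cell.

\begin{prop}\label{prop:return}
A team of $2W$ pursuers can ensure that, if the evader escapes, some tail of
$(z_i)$ is admissible.
\end{prop}

\begin{theorem}\label{thm:intercept}
A team of $C\sqrt{NL}\,N^{9\varepsilon}$ pursuers can meet every evader for
whom some tail of $(z_i)$ is admissible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition
\ref{prop:return} and Theorem \ref{thm:intercept}]
Two pursuers follow the evader as in Lemma \ref{lem:straight}. For each point
$y$ of the wall, one pursuer walks to $y$ and guards $B(y,\delta)$ forever.
The teams of Proposition \ref{prop:return} and Theorem \ref{thm:intercept}
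walk to the cell containing the current $z_i$ and carry out their strategies
there. Whenever $z_i$ leaves that cell they abandon their work, and they
start afresh in the next cell that it visits.

Suppose the evader escapes. He is eventually straight, so all the guards on
the wall become active. After that, no $z_i$ lies in the wall. By
(\ref{eq:lip}) and Lemma \ref{lem:cells}, the $z_i$ then remain in one cell,
so the teams restart only finitely often. By Proposition \ref{prop:return} a
tail of $(z_i)$ is admissible, and Theorem \ref{thm:intercept} gives a
contradiction.

Since $L\le2N^{1/3}$, we have $W\le CL^2\le C\sqrt{NL}$. So the total number
of pursuers is at most $C\sqrt{NL}\,N^{9\varepsilon}$.
\end{proof}

\section{Returns}
\label{sec_return}

An evader who closes a loop gives a trailing pursuer one of two things. If
the loop is long, the pursuer can wait for him at its base point. If it is
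short, the pursuer can cut it off and gain time.

\begin{proof}[Proof of Proposition \ref{prop:return}]
Say that an index $i$ {\em returns} if $d(E_i,E_j)\le5\sigma$ for some $j$
with $1/\delta<j-i\le W$. Divide the indices into blocks of length $W$. We
first arrange that each sufficiently late block has at most $2m$ returning
indices.

For the block starting at $a$, a squad of $W$ pursuers sets off at time
$a\delta$ and assembles at $E_a$ at time $(a+m)\delta$. When the squad stands
at $E_i$ at time $\tau$, its {\em delay} is $\tau-i\delta$. While $i<a+W$, it
proceeds as follows.
\begin{enumerate}
\item[(a)] If some $j$ satisfies $(j-i)\delta\ge2$, $j\delta\le\tau$ and
    $d(E_i,E_j)\le1$, the squad moves to $E_j$, taking time $1$.
\item[(b)] Otherwise one member stays to guard $B(E_i,5\sigma)$ until time
    $(i+W)\delta$, and the rest move to $E_{i+1}$, taking time $\delta$.
\end{enumerate}
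Step (b) preserves the delay. Step (a) lowers it by
$(j-i)\delta-1\ge(j-i)\delta/2$ and leaves it at least $1$. The initial delay
is $m\delta$, so at most $2m$ indices of the block receive no guard. By time
$(a+2W)\delta$ all members are free and in the neighborhood of the cell.
Hence two squads can serve the blocks alternately.

Now suppose that (\ref{eq:straight}) holds from time $a\delta$ on, that $i$
receives a guard at time $\tau$, and that $i$ returns at $j$. By
(\ref{eq:straight}), $(j-i)\delta>3$. For the index $j'=j-1/(2\delta)$ we
have
\[
10\sigma\le\tfrac12-\delta-5\sigma\le d(E_i,E_{j'})\le\tfrac12+5\sigma\le1 .
\]
Since step (a) was not available, $j'\delta>\tau$. So the guard is active by
time $j'\delta$, and he meets the evader by time $j\delta$. Thus if the
evader escapes, only unguarded indices return.

It remains to count close pairs $(i,j)$ with $i$ in a late set $I$ of at most
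$W$ consecutive indices. All the indices involved lie in three blocks, so at
most $6m$ of them return. If $i$ does not return, it has at most $1/\delta$
partners $j$. In general, let $j^*$ be the last partner of $i$. Every partner
$j<j^*-1/\delta$ returns, because $d(E_j,E_{j^*})\le4\sigma+2r\le5\sigma$. So
$i$ has at most $6m+1/\delta+1\le7m$ partners. Since $m^2\le W/100$, the
number of close pairs is at most $W/\delta+42m^2\le2W/\delta$.
\end{proof}

\section{Interception}
\label{sec_intercept}

Fix a cell $Y$. We describe what one pursuer does during a time of order $L$,
estimate his chance of success against a random evader, and then assemble a
team.

\subsection{Plans}

Let $n$ be the least multiple of $2p-1$ with $(1-\theta)^n\le\varepsilon$, so
that $n\le CL$. We use {\em stages} $k=0,\dots,n-1$, arranged in periods of
length $2p-1$. Each period consists of $p-1$ {\em moves} followed by $p$
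{\em ticks}. Let $i(k)$ be the number of ticks before stage $k$.

\begin{definition}
A {\em plan} consists of a number $s\in\{p,10p,\dots,10^{p-1}p\}$ and rules
of the following kind, each depending on finitely many terms of a sequence
$(z_i)$ in $Y$. The first rule chooses $y_0\in Y$, using only terms with
$i\le-m$. The rule at stage $k$, using only terms with $i\le i(k)$, either
{\em stops} at $y_k$ or chooses $y_{k+1}\in Y$. At a move we require
$d(y_k,y_{k+1})\le\delta+2r$, and at a tick we require $y_{k+1}=y_k$. The
plan {\em hits} the sequence if it stops at a stage $k$ with
\[
d(y_k,z_{i(k)+9s})\le s\delta+2r .
\]
\end{definition}

A plan can be based at any index, by translating time.

\begin{lemma}\label{lem:execute}
A pursuer can carry out a plan during $[-m\delta,(n+S)\delta]$, starting and
ending in the neighborhood of $Y$. If \textup{(\ref{eq:straight})} holds
during this time and the plan hits $(z_i)$, he meets the evader.
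\end{lemma}

\begin{proof}
He reaches $y_0$ by time $0$. The moves of period $b$ are all decided at time
$bp\delta$, and their total length is at most $(p-1)(\delta+2r)\le p\delta$.
So he completes them by time $(b+1)p\delta$. If the plan stops at stage $k$,
put $i=i(k)$ and $\rho=2s\delta$. He is at $y_k$ by time $(i+p)\delta$, and
he guards $B(y_k,\rho)$ until time $(i+9s)\delta$.

In the case of a hit, $d(E_{i+9s},y_k)\le s\delta+3r\le\rho$. Also
$d(E_{i+p},E_{i+9s})\ge7s\delta$ by (\ref{eq:straight}), so
$d(E_{i+p},y_k)\ge5s\delta\ge2\rho$. Thus the guard is active by time
$(i+p)\delta$, and he meets the evader by time $(i+9s)\delta$.
\end{proof}

\subsection{A stationary evader}

The following estimate is the heart of the proof. The kernel $M_i$ and the
use of data processing are adapted from \cite{Er}, where the forecast is for
a prescribed time. Here it is for a geometrically distributed time. Then each
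stage offers a chance of success, and we gain the factor $\sqrt L$.

\begin{prop}\label{prop:stationary}
Let $(z_i)_{i\in\mathbb Z}$ be a stationary process in $Y$ that is almost
surely admissible. Then some plan hits it with probability greater than
\[
q=\kappa\sqrt{L/N}\,N^{-8\varepsilon}.
\]
\end{prop}

\begin{proof}
Let $\F_i$ be the $\sigma$-algebra generated by the $z_j$ with $j\le i$.

{\em The scale.} The conditional entropies $A_j=H(z_j\mid\F_0)$ lie in
$[0,\log N]$. They are nondecreasing in $j$, by stationarity. So we can
choose $s\in\{p,10p,\dots,10^{p-1}p\}$ such that, with $g=10s\le S$,
\begin{equation}\label{eq:scale}
A_g-A_s\le\varepsilon\log N .
\end{equation}

{\em The forecasts.} Let $G$ be independent of the process, with
$\Prob(G=l)=\theta(1-\theta)^l$ for $l\ge0$. Define random probability
measures on $Y$ by
\[
R_i=\Prob(z_{i+g}\in\cdot\mid\F_i),\qquad
Q_i^j=\Prob(z_{i+g+j+G}\in\cdot\mid\F_i).
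\]
Then
\begin{equation}\label{eq:memoryless}
Q_i^0=\theta R_i+(1-\theta)Q_i^1,\qquad \Ex[Q_{i+j}^0\mid\F_i]=Q_i^j .
\end{equation}
The mean entropies $B_j=\Ex H(Q_i^j)$ do not depend on $i$, and
$\Ex H(R_i)=A_g$. Put $a=B_1-B_0$. Concavity and the second identity in
(\ref{eq:memoryless}) give $a\ge0$. The first identity and (\ref{eq:mixture})
give $B_0\le\theta A_g+(1-\theta)B_1+\theta\log(e/\theta)$. Since
$B_1\ge B_0$, it follows that
\begin{equation}\label{eq:gain}
a/\theta\ge B_0-A_g-\log(e/\theta).
\end{equation}
Also $Q_i^0$ is a mixture in which $Q_i^m$ has weight
$(1-\theta)^m\ge1-\varepsilon$. So $B_0\ge(1-\varepsilon)B_m$, and
\begin{equation}\label{eq:start}
B_m\le B_0+\varepsilon\log N .
\end{equation}
Finally, let $U_i=Y\cap B(z_i,2\sigma)$ and $v=\Ex\,Q_i^1(U_i)$.
Admissibility and stationarity give
$\sum_{j=1}^W\Prob(z_j\in U_0)\le2/\delta$. Since $W-g\ge\theta^{-2}$,
\begin{equation}\label{eq:near}
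v\le2\theta/\delta+(1-\theta)^{W-g}\le C\theta .
\end{equation}

{\em A randomized plan.} For the moment we allow rules that use the whole
past and independent randomness. Define a stochastic matrix by
\[
M_i(y,y')=\Prob\bigl(z_{i+g+G}=y'\mid z_{i+g+1+G}=y,\ \F_i\bigr),
\]
with $M_i(y,y)=1$ when $Q_i^1(y)=0$. Then $Q_i^1M_i=Q_i^0$, and by
(\ref{eq:lip}), $M_i$ moves points by at most $\delta+2r$.

Choose $y_0$ with law $Q_{-m}^m$. At stage $k$, write $i=i(k)$. If
$y_k\in U_i$, stop with probability $\frac12$. If the plan does not stop and
the stage is a move, choose $y_{k+1}$ with law $M_i(y_k,\cdot)$.

{\em The potential.} Let $\nu_k(y)$ be the probability, given the whole
process, that the plan reaches stage $k$ with $y_k=y$. This is an
$\F_{i(k)}$-measurable measure of mass at most $1$. Let $\tilde\nu_k$ be
obtained from $\nu_k$ by halving it on $U_{i(k)}$. For random measures, write
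\[
\langle Q,\nu\rangle=\Ex\sum_yQ(y)\log\frac1{\nu(y)}\ \ge0 ,
\]
and put $\Phi_k=\langle Q_{i(k)}^0,\nu_k\rangle$ and
$\Psi_k=\langle R_{i(k)},\nu_k\rangle$. By (\ref{eq:memoryless}),
$\Phi_0=B_m$ and
\[
\Phi_k=\theta\Psi_k+(1-\theta)\langle Q_i^1,\nu_k\rangle .
\]
Moreover $\langle Q_i^1,\tilde\nu_k\rangle=\langle Q_i^1,\nu_k\rangle+v\log2$.

At a tick, $\nu_{k+1}=\tilde\nu_k$ is $\F_i$-measurable. So
$\Phi_{k+1}=\langle Q_i^1,\tilde\nu_k\rangle$ by (\ref{eq:memoryless}). At a
move, $\nu_{k+1}=\tilde\nu_kM_i$, and data processing (\ref{eq:data}) gives
$\Phi_{k+1}-B_0\le\langle Q_i^1,\tilde\nu_k\rangle-B_1$. By induction all
these quantities are finite. Let $\chi_k$ be $1$ at moves and $0$ at ticks.
In both cases we obtain
\begin{equation}\label{eq:step}
\theta\Psi_k\le\Phi_k-(1-\theta)\Phi_{k+1}+(1-\theta)(v-a\chi_k).
\end{equation}

Put $w_k=\theta(1-\theta)^k$ and $w=\sum_{k<n}w_k\ge1-\varepsilon$. The
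weights decrease and the moves come first in each period, so
\[
(1-\theta)\sum_{k<n}w_k\chi_k\ge(1-\theta)\frac{p-1}{2p-1}\,w
\ge\frac{(1-\varepsilon)^3}2\ge\frac12-2\varepsilon .
\]
Multiply (\ref{eq:step}) by $(1-\theta)^k$ and sum. The terms in $\Phi$
telescope, and (\ref{eq:gain})--(\ref{eq:near}) give
\begin{align*}
\sum_{k<n}w_k\Psi_k
&\le B_m+v/\theta-(\tfrac12-2\varepsilon)\,a/\theta\\
&\le B_0+\varepsilon\log N+C
 -(\tfrac12-2\varepsilon)\bigl(B_0-A_g-\log(e/\theta)\bigr)\\
&\le(\tfrac12+3\varepsilon)\log N+\tfrac12A_g+\tfrac12\log(1/\theta)+C .
\end{align*}
Subtracting $wA_s\ge\frac12A_s$ and using (\ref{eq:scale}), we get
\begin{equation}\label{eq:Lambda}
\sum_{k<n}w_k(\Psi_k-A_s)\le
\Lambda:=(\tfrac12+4\varepsilon)\log N+\tfrac12\log(1/\theta)+C .
\end{equation}

{\em The probability of a hit.} Fix a stage $k$, with $i=i(k)$, and let
$D=Y\cap B(z_{i+9s},s\delta+2r)$. By (\ref{eq:lip}), points of $D$ are within
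$g\delta+4r\le2\sigma$ of $z_i$, so $D\subset U_i$. Hence the probability of
a hit at stage $k$ is $\frac12\Ex\,\nu_k(D)$.

The measure $R'=\Prob(z_{i+g}\in\cdot\mid\F_{i+9s})$ is supported on $D$. It
satisfies $\Ex H(R')=A_s$ and $\Ex[R'\mid\F_i]=R_i$. Applying Jensen's
inequality twice,
\[
\Ex\,\nu_k(D)\ge\Ex\exp\sum_yR'(y)\log\frac{\nu_k(y)}{R'(y)}
\ge e^{A_s-\Psi_k}.
\]
Hits at different stages are disjoint events. Using $w_k\le\theta$, Jensen's
inequality and (\ref{eq:Lambda}), the probability of a hit is at least
\[
\frac1{2\theta}\sum_{k<n}w_ke^{A_s-\Psi_k}\ge\frac w{2\theta}\,e^{-\Lambda/w}.
\]
Since $\theta^{-1}\le CN^{1/3}$, we have $\Lambda\le2\log N+C$. Therefore
$\Lambda/w\le(1+2\varepsilon)\Lambda\le\Lambda+4\varepsilon\log N+C$. As
$\theta^{-1}\ge L$, the probability of a hit is at least $2q$ for a suitable
$\kappa$.

{\em A deterministic plan.} Replace the law of $y_0$ and each $M_i$ by its
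conditional expectation given the last $J$ terms available to it. The bound
on the length of a move is preserved. As $J\to\infty$ the entries converge
almost surely, and so the probability of a hit converges. For large $J$ it
exceeds $q$. The resulting randomized plan is a finite mixture of plans, and
one of these does at least as well.
\end{proof}

\subsection{From one pursuer to a team}

\begin{proof}[Proof of Theorem \ref{thm:intercept}]
The admissible bi-infinite sequences form a closed shift-invariant subset of
$Y^{\mathbb Z}$. We may assume that it is nonempty, since otherwise no tail
is admissible. The invariant probability measures on it form a compact convex
set $\mathcal M$. The probability that a given plan hits is a continuous
affine function on $\mathcal M$.

By Proposition \ref{prop:stationary} and compactness, there are finitely many
plans such that, at each $\mu\in\mathcal M$, one of these functions exceeds
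$q$. By separation of convex sets in finite dimensions, some convex
combination of them exceeds $q$ on all of $\mathcal M$. This combination
defines a random plan. Let $f(z)$ be the probability that it hits the
sequence $z$. Then $\int f\,d\mu>q$ for all $\mu\in\mathcal M$, and $f$
depends only on $z_{-J},\dots,z_J$ for some $J$.

Write $T$ for the shift. We claim that for all large $K$, every admissible
word $z_{-J},\dots,z_{K+J}$ satisfies
\begin{equation}\label{eq:birkhoff}
\sum_{i=0}^{K-1}f(T^iz)\ge qK .
\end{equation}
Otherwise, take counterexamples with $K\to\infty$ and extend them arbitrarily
to bi-infinite sequences. Any weak limit of the uniform measures on
$z,Tz,\dots,T^{K-1}z$ is invariant. It is supported on admissible sequences,
since each condition in Definition \ref{def:adm} involves finitely many
terms. Its integral of $f$ is at most $q$, which is a contradiction.

Fix such a $K>2J$, and let $h=\lfloor2q^{-1}\log N\rfloor+1$. At each index
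$0\le i<K$, base $h$ copies of the random plan, all chosen independently. By
(\ref{eq:birkhoff}), the probability that none of them hits a given
admissible word is at most $e^{-hqK}<N^{-2K}$. There are at most $N^{2K}$
words. So for some choice of the plans, every admissible word is hit.

The team repeats this schedule with period $K$. By Lemma \ref{lem:execute},
each plan occupies one pursuer for time $(m+n+S)\delta$. So the number of
pursuers needed is
\[
h(m+n+S)\le CL\bigl(1+\sqrt{N/L}\,N^{8\varepsilon}\log N\bigr)
\le C\sqrt{NL}\,N^{9\varepsilon}.
\]
In any sufficiently late repetition, the evader's word is admissible and
(\ref{eq:straight}) holds. Then some plan hits, and its pursuer meets the
evader.
\end{proof}

\section{Discrete-time pursuit and examples}
\label{sec_examples}

In Mohar's game \cite{Mo}, the evader prescribes a sequence of step lengths
with infinite sum, and the players move alternately. The pursuers win if the
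infimum of their distances to the evader is zero. Theorem \ref{thm:main}
applies to this game. Indeed, join the evader's positions by geodesics and
use the continuous strategies. A pursuer who comes within $\rho_0$ during a
step can keep that distance until the step ends, by following the evader's
track. Then repeat with $\rho_0/2$, and so on. In the game of \cite{ABG},
with step size $D$, the pursuers react one step late, and the same strategies
bring one of them within $D+\rho_0$. In neither game does the size of the
team depend on the step lengths.

Mohar proved that his cop number for the metric realization of a graph, with
equal edge lengths, is at least the usual cop number of the graph
\cite[Theorem 8]{Mo}. So graphs provide lower bounds for $c(X)$.

\begin{ex}\label{ex:random}
No exponent below $1/2$ is possible in Theorem \ref{thm:main}. With high
probability, the random graph on $n$ vertices with edge probability
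$3(\log n)/n$ is connected, and has $O(n\log n)$ edges and diameter
$O(\log n)$. Its cop number is at least $n^{1/2-o(1)}$ \cite{BKL}. Give each
edge length $2\pi/3$. The resulting space is \catone, and for each fixed $r$
it is covered by $N=O(n\log n)$ balls of radius $r$. Thus
$c(X)\ge N^{1/2-o(1)}$.
\end{ex}

\begin{ex}
The radius $r$ cannot be arbitrary. Give each edge of the incidence graph of
a projective plane of order $q$ the length $\pi/3$. The shortest cycles have
length $2\pi$, so the space is \catone. It is covered by $2(q+1)$ balls of
radius $\pi/2$, centered at the points of one line and the lines through one
point. Its cop number is at least $q+1$ \cite{AF}, which is linear in the
number of balls.
\end{ex}

\begin{ex}
Let $X\subset\mathbb R^n$ be a compact connected domain with smooth boundary,
with its intrinsic metric. Suppose that every point within distance $1$ of
$X$ has a unique nearest point in $X$. Then $X$ is \catone\ \cite[\S5]{ABG}.
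The nearest-point projection is $2$-Lipschitz within distance $\frac12$ of
$X$ \cite[Theorem 4.8]{Fe}. So for nearby points, the intrinsic distance is
at most twice the Euclidean distance. If $V$ is the volume of the unit
neighborhood of $X$, a packing argument and Theorem \ref{thm:main} give
\[
c(X)\le C(n,\varepsilon)\,V^{2/3+\varepsilon}.
\]
The exponent is the same in all dimensions, and the obstacles may have any
topology.
\end{ex}

\appendix

\section{Background}

We recall what is used above. Proofs can be found in \cite{BH} and \cite{CT}.

A {\em geodesic} is an isometric image of an interval. A {\em local geodesic}
is a curve whose restriction to some neighborhood of each parameter value is
a geodesic. A geodesic space is \catone\ if, in every geodesic triangle of
perimeter less than $2\pi$, distances between points on the sides are at most
the corresponding distances in the {\em model triangle} with the same side
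lengths on the unit sphere. In a \catone\ space, a local geodesic of length
at most $\pi$ is a geodesic \cite[II.1.4]{BH}. A finite metric graph is
\catone\ exactly when it has no cycle shorter than $2\pi$. Any compact
geodesic space that is locally \catk\ becomes \catone\ when its metric is
multiplied by a large constant, and this does not change $c(X)$.

The {\em entropy} of a probability measure $Q$ on a set of at most $N$ points
is $H(Q)=-\sum_yQ(y)\log Q(y)$. It is concave and lies in $[0,\log N]$. The
conditional entropy $H(z\mid\F)$ is the mean entropy of the conditional law
of $z$, and it does not increase when $\F$ is enlarged. For $0<\theta<1$,
\begin{equation}\label{eq:mixture}
H\bigl(\theta R+(1-\theta)Q\bigr)\le
\theta H(R)+(1-\theta)H(Q)+\theta\log(e/\theta).
\end{equation}
For a probability measure $Q$, a nonnegative measure $\nu$ and a stochastic
matrix $M$, the log-sum inequality gives the {\em data processing inequality}
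\begin{equation}\label{eq:data}
\sum_y(QM)(y)\log\frac{(QM)(y)}{(\nu M)(y)}\le
\sum_yQ(y)\log\frac{Q(y)}{\nu(y)} .
\end{equation}

\end{document}
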